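\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\setlist{noitemsep}
\setlist[enumerate]{label=\textup{(\roman*)}}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
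\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\sz}{\mathsf{z}}
\newcommand{\con}{\mathsf{c}}
\newcommand{\he}{\widehat{\mathsf{e}}}
\newcommand{\se}{\sqrt{\mathsf{e}}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\BF}{\mathrm{BF}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mat}{\mathrm{mat}}
\newcommand{\mov}{\mathrm{mov}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\PT}{\mathrm{PT}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
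\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cHom}{\mathcal{H}\mathit{om}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}

\title{A closed formula for the $4$-fold Pandharipande--Thomas vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Oh--Thomas virtual structure sheaf on every torus-fixed component of the moduli space of stable pairs on a toric Calabi--Yau $4$-fold. We deduce a closed formula for the K-theoretic PT vertex, with arbitrary legs and descendents and in all degrees, as an iterated limit of a finite sum over integer labelings of the boxes of the legs. Liu's conjectural formula for these classes turns out to be false as stated. We show that his canonical half does always give the correct orientation, and that his formula holds with a corrected obstruction theory on all components which are unobstructed or are fixed by the full torus.
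\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Background and setup}

\subsubsection{}

Let $X$ be a smooth quasi-projective toric Calabi--Yau $4$-fold with dense torus $\sT$. Let $\kappa$ be the weight of the volume form and $\sA=\ker\kappa$. A stable pair is a complex $I=[\cO_X\to F]$ in degrees $0,1$, where $F$ is pure of dimension one with proper support and the cokernel $Q$ has dimension zero. The kernel is the ideal $I_C$ of a Cohen--Macaulay curve. The obstruction theory of the moduli space $\PT$ of such pairs, with fixed Chern character, is given by
\[ \bT(I)=R\Hom(I,I)_0,\qquad \bT(I)\otimes\bT(I)\to\kappa^{-1}[-4]. \]
Once an orientation is chosen, Oh--Thomas localization \cite{OT} expresses the K-theoretic invariants of $\PT$ through the classes
\[ \con(Y)=\frac{\hO^\vir_Y}{\se(\cN^\vir)}\in K(Y)\otimes\bQ(t_1^{1/2},t_2^{1/2},t_3^{1/2}) \]
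of the open and closed subschemes $Y\subset\PT^\sA$. Our aim is to compute these classes.

Superscripts $\fix$ and $\mov$ denote $\sA$-fixed and $\sA$-moving parts. We put $\he(L)=L^{1/2}-L^{-1/2}$ for a line bundle, extend multiplicatively, and always set $\kappa=1$ inside $\he$. A module and its character are denoted by the same letter.

\subsubsection{}\label{sec:local}

Consider a toric chart with coordinate ring $S=\bC[x_1,\dots,x_4]$, where $x_i$ has weight $t_i$ and $\kappa=t_1t_2t_3t_4$. An $\sA$-fixed curve $C$ is given there by four plane partitions $\pi^1,\dots,\pi^4$, its legs. Set
\[ M_i=\cO_C[x_i^{-1}],\qquad M=\bigoplus_i M_i,\qquad s=(1,1,1,1)\in M,\qquad \Mb=M/Ss. \]
Then $Ss=\cO_C$. Following Pandharipande and Thomas \cite{PT}, the $\sA$-fixed pairs with underlying curve $C$ correspond to invariant submodules $Q=F/\cO_C\subset\Mb$ of finite length. Those with $\sA$-character $e$ form a quiver Grassmannian
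\[ Y_e=\Gr_e(\Mb). \]
Liu \cite[Proposition 1.2.1]{Liu} identified $\PT^\sA$ with a disjoint union of products $\prod_\alpha Y_{e_\alpha}$ over the charts $\alpha$. He also showed that, with four legs, the fixed loci can be arbitrarily singular.

\subsubsection{}

A quiver Grassmannian has a perfect obstruction theory with virtual tangent class
\begin{equation}\label{eq:quiver}
\cT^\BF=\sum_v\Hom(Q_v,\Mb_v/Q_v)-\sum_{v\to v'}\Hom(Q_v,\Mb_{v'}/Q_{v'}),
\end{equation}
and hence a symmetrized Behrend--Fantechi class $\hO^\BF$. On $\PT^\sT$, Liu defined a \emph{canonical half} $\bE_{1/2}$ of the virtual tangent class, recalled in \S\ref{sec:half}. His main conjecture \cite[Conjecture 1.2.2]{Liu} is that
\begin{equation}\label{eq:liu}
\con(Y)=\Bigg[\sum_{\Phi\subset Y^\sT}\frac{\hO^\BF_\Phi}{\he(\cN^\BF_\Phi)}\cdot\frac{\he(\cT^\BF)}{\he(\bE_{1/2}^\fix)}\cdot\frac1{\he(\bE_{1/2}^\mov)}\Bigg]_{\rho=1},
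\end{equation}
and that the middle factor is a sign $\pm1$ on each connected component $\Phi$. Here $\rho$ is the equivariant parameter of $\bC^\times=\sT/\sA$, which acts on $Y$ and on its universal bundles. Assuming \eqref{eq:liu}, he computed the PT vertex in low degrees and checked the DT/PT vertex correspondence there.

\subsubsection{}

With at most two legs the fixed points are isolated. The vertex formalism in that case is due to Cao--Kool \cite{CK} and Cao--Kool--Monavari \cite{CKM}, and sign rules are studied in \cite{CKM,Mon,NP}. Kool and Rennemo \cite{KR} derived the sign rule without legs, by writing Quot schemes of points on $\bC^4$ as zero loci of isotropic sections. Quasimap and vortex formulas for one leg appear in \cite{CZ,Pia}, and Kimura and Noshita \cite{KN} proposed a Jeffrey--Kirwan residue prescription for general legs. A general wall-crossing formula for equivariant $4$-fold invariants is proved in \cite{BKLT}. We know of no earlier proof of an explicit formula for $\con(Y)$, or for the vertex, with three or four arbitrary legs.

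\subsection{Main results}

\subsubsection{}\label{prop:counter}

The class \eqref{eq:quiver} takes no account of the relations $x_ix_j=x_jx_i$, and this makes the conjecture fail.

\begin{proposition}
Let $X$ be the total space of $K_{\bP^3}$. There is a component $Y\cong\bP^1$ of $\PT^\sA$, with three legs of sizes $2,2,4$ and $Q$ of length $4$, on which $\con(Y)$ has non-zero rank while $\hO^\BF_Y$ has rank zero. So \eqref{eq:liu} is false there for every orientation and either value of the sign.
\end{proposition}

The three-leg computations in \cite{Liu} cover total size at most $7$.

\subsubsection{}\label{thm:cycle}

The correct class is found by cutting off the legs. Fix $e$ and $N\gg0$. Let $K\subset\cO_C$ be spanned by the monomials of $M_i$ whose $x_i$-exponent is at least $N$, for all $i$. Then
\[ Z=\cO_C/K,\qquad P=F/K \]
have finite length. With $W=\langle x_1,\dots,x_4\rangle$, consider the commutator map
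\[ \mu\colon\cR=P\oplus(\End P\otimes W^\vee)\longrightarrow\cE=\End P\otimes{\textstyle\bigwedge^2}W^\vee,\qquad (s,B)\mapsto B\wedge B. \]
It is isotropic for the form $\tr(a\wedge b)$. The components $ij$ with $i<j\le3$ span a maximal isotropic subspace $\Lambda\subset\cE$. Let
\[ \fZ=\{\mu=0\}\subset\big[\cR^\fix/\GL(P)^\sA\big] \]
be the stack of $\sA$-equivariant modules with the character of $P$, together with an invariant element. Finally put $\tau=\prod_i(1-t_i)$ and
\begin{gather*}
h=\sum_{i=1}^4t_i^{-1}-1-\sum_{1\le i<j\le3}t_i^{-1}t_j^{-1},\\
\st(P)=P+hP^\vee P,\qquad \sv(Q,O)=\kappa^{-1}Q^\vee(1-\tau O)+hQ^\vee Q.
\end{gather*}
We abbreviate $\sv=\sv(Q,\cO_C)$. For a $\sT$-character $\sG$, let $\nu(\sG)$ be the sum of the coefficients of $\kappa^{-1},\kappa^{-2},\dots$ in $\sG$.

\begin{theorem}
For arbitrary legs, the map $Y_e\to\fZ$, $F\mapsto(P,s)$, is an open immersion. Let $\hO_e^\mat$ be the Oh--Thomas class of this isotropic zero locus, oriented by $\Lambda^\fix$. Then
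\begin{equation}\label{eq:eta}
\hO_e=\eta_e\,\hO^\mat_e,\qquad \eta_e=(-1)^{\nu(\st(Z))+\rank(Q+hZ^\vee Q)^\fix},
\end{equation}
is independent of $N$. For every orientation of $\PT$,
\begin{equation}\label{eq:cycle}
\con\Big(\prod_\alpha Y_{e_\alpha}\Big)=\pm\,w_C\prod_\alpha\frac{\hO_{e_\alpha}}{\he(\sv_\alpha^\mov)}.
\end{equation}
Here $w_C\ne0$ is the weight of the isolated fixed point $[\cO_X\to\cO_C]$, and the sign depends only on $C$ and the lengths $|e_\alpha|$.
\end{theorem}

The sign is $+$ for the \emph{standard} orientation of \S\ref{prop:standard}, which is induced from the direct sum $I_C\oplus Q[-1]$.

\subsubsection{}\label{thm:formula}

Let $f(Q)$ be a descendent insertion: a polynomial in the Adams operations of $Q$, possibly multiplied by the Nekrasov insertion $\he(yQ)$. By \eqref{eq:cycle}, the normalized PT vertex is
\[ V^\PT_{\pi^1\pi^2\pi^3\pi^4}(f)=\sum_eq^{|e|}\,\chi\Big(Y_e,\frac{\hO_e\otimes f(Q)}{\he(\sv^\mov)}\Big). \]
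Number the $m=\sum_i|\pi^i|$ boxes of the legs so that every initial segment is a quadruple of plane partitions. If the $r$-th box lies in $\pi^{i_r}$, then adding it adds a ray of monomials $x^{b_r}x_{i_r}^j$, $j\ge0$, to the monomial basis of $\cO_C$. For $k\in\bZ^m$ and new variables $u_1,\dots,u_m$ put
\[ \cO_C(u)=\sum_{r=1}^m\frac{u_rt^{b_r}}{1-t_{i_r}},\qquad Q_k(u)=\sum_{r=1}^mu_rt^{b_r}\,\frac{t_{i_r}^{-k_r}-1}{1-t_{i_r}}. \]

\begin{theorem}
Set $\kappa=1$. For arbitrary legs, every $f$ and every $n$, the coefficient of $q^n$ in $V^\PT_{\pi^1\pi^2\pi^3\pi^4}(f)$ is
\begin{equation}\label{eq:formula}
\lim_{u_m\to1}\cdots\lim_{u_1\to1}\ \sum_k(-1)^{\#\{r\,:\,k_r<0\}}\,\frac{f(Q_k(u))}{\he\big(\sv(Q_k(u),\cO_C(u))\big)}.
\end{equation}
The sum is over the finitely many $k\in\bZ^m$ with $\sum_rk_r=n$ for which the $\sA$-character $Q_k(1)$ has non-negative coefficients. All the limits exist, and the terms with $Q_k(1)=e$ give the contribution of $Y_e$.
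\end{theorem}

Each summand is an explicit function of $t$ and $u$, so no knowledge of the singular schemes $Y_e$ is needed. Negative labels cannot be omitted; see Example~\ref{ex:cube}.

\subsubsection{}\label{thm:half}

Our last result shows what survives of \eqref{eq:liu}. The edge terms of $\bE_{1/2}$ are normalized in \S\ref{sec:half} so that they give the weight $w_C$ at $[\cO_X\to\cO_C]$.

\begin{theorem}
Use the standard orientation, and let $Y\subset\PT^\sA$ be a connected component.
\begin{enumerate}
\item At every $\sT$-fixed pair, the orientation is the one determined by $\bE_{1/2}$ in the sense of Lemma~\ref{lem:halves}. Moreover $\bE_{1/2}^\fix$ is the part of the virtual tangent class with weights $\kappa^j$, $j\ge0$.
\item Suppose $Y$ is \emph{split}, meaning that in some $\sT$-equivariant model its Oh--Thomas cone lies in a $\sT$-invariant maximal isotropic subbundle. This subbundle defines a perfect obstruction theory for which \eqref{eq:liu} holds. The sign of $\Phi$ is $(-1)^{\nu(\cT^\BF|_\Phi)}$.
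\item $Y$ is split if $\Ext^2(I,I)_0^\fix$ vanishes on $Y$, or if $\sT$ acts trivially on $Y$. In the second case one can take $\cT^\BF=\bE_{1/2}^\fix$, and then $\con(Y)=\hO^\BF_Y/\he(\bE_{1/2}^\mov)$.
\end{enumerate}
\end{theorem}

In particular, every reduced isolated fixed point contributes $1/\he(\bE_{1/2})$. We do not know whether every component is split; Theorems~\ref{thm:cycle} and \ref{thm:formula} do not need this. We also do not compare the signs of $w_C$ for different curves $C$, and we do not discuss the DT case of Liu's conjecture.

\subsubsection{}

In \S\ref{sec:fixed} we embed $Y_e$ in $\fZ$ and construct a degeneration of $Y_e$ which splits off one box of one leg. In \S\ref{sec:obs} we compare obstruction theories and orientations. The matrix model $(\cE,\mu,\Lambda)$ is the one of \cite{KR}, but we use it on a locus where $s$ need not generate $P$. In \S\ref{sec:comp} we localize on the degeneration, as one would on a master space, and obtain \eqref{eq:formula} by induction on $m$.

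\section{Fixed loci}\label{sec:fixed}

\subsection{Monomial ideals}

\subsubsection{}\label{lem:monomial}

Let $\delta_i$ be the standard basis of $\bZ^d$ and $\delta=\sum_i\delta_i$. A module over $S_d=\bC[x_1,\dots,x_d]$ is called \emph{graded} if it is graded by $\Gamma=\bZ^d/\bZ\delta$. For $d=4$ this means $\sA$-equivariant. We write $H(-,-)$ for the part of $R\Hom(-,-)$ of degree $0\in\Gamma$, and $H^j(-,-)$ for its cohomology. Put $w=x^\delta$.

\begin{lemma}
Let $J\subset S_d$ be a non-zero monomial ideal.
\begin{enumerate}
\item For $b\in\bZ^d$ we have $\Tor_j(J,\bC)_b=\widetilde H_{j-1}(\Delta_b)$, where $\Delta_b$ is the simplicial complex of those $\sigma\subset\{1,\dots,d\}$ with $x^b/\prod_{i\in\sigma}x_i\in J$. This vanishes unless $x^b\in J$ and $x^{b-\delta}\notin J$.
\item $H(J,J)=\bC[w]\cdot\id$, in cohomological degree zero.
\end{enumerate}
\end{lemma}

\begin{proof}
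The formula in (i) is Hochster's \cite[Theorem 1.34]{MS}. The complex $\Delta_b$ is void if $x^b\notin J$, and is a full simplex if $x^{b-\delta}\in J$.

Let $G_\bullet$ be the minimal $\bZ^d$-graded free resolution of $J$. The degree $j\delta$ part of $\Hom(G_\bullet,J)$ is the sum of the spaces $J_{b+j\delta}$ over the degrees $b$ of the generators. By (i), these all vanish if $j<0$ and are all one-dimensional if $j\ge0$. In the latter case the complex equals $\Hom(G_\bullet,S_d[w^{-1}])_{j\delta}$. Since $J[w^{-1}]=S_d[w^{-1}]$, its cohomology is $\bC w^j$.
\end{proof}

\subsubsection{}\label{lem:plane}

\begin{lemma}
Let $\pi$ be a plane partition, possibly empty, with $\cO_\pi=S_3/J_\pi$. Let $\square$ be a box which can be added to $\pi$, and let $\bC_\square$ be the residue field placed in degree $\square$. Then $H(J_\pi,\bC_\square)=\bC$ in degree zero, and
\[ H^0(J_\pi,\cO_\pi)=H^0(\bC_\square,\cO_\pi)=H^1(\bC_\square,\cO_\pi)=H^1(\bC_\square,\bC_\square)=0. \]
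\end{lemma}

\begin{proof}
As $x^\square$ is a minimal generator of $J_\pi$, we have $\Delta_\square=\{\emptyset\}$, and Lemma~\ref{lem:monomial}(i) gives the first claim. The first vanishing follows from Lemma~\ref{lem:monomial}(ii) and $\Hom(J_\pi,S_3)=S_3$. For $j=0,1$, the space $H^j(\bC_\square,\cO_\pi)$ is Serre dual to $H^{3-j}(\cO_\pi,\bC_\square)=H^{2-j}(J_\pi,\bC_\square)=0$. Finally, $\Ext^1(\bC_\square,\bC_\square)$ lies in the degrees $-\delta_i\ne0$.
\end{proof}

\subsection{Truncating the legs}

\subsubsection{}\label{sec:far}

Return to $d=4$. The degrees of $M_i$ stay within bounded distance of the line $\bZ\delta_i\subset\Gamma$, and these four lines have distinct directions. So each $M_v$ is finite-dimensional, and $(\cO_C)_v$ is $0$ or $M_v$ for all but finitely many $v$.

The module $K$ is a sum of four fixed modules shifted by $N\delta_i$. As $N\to\infty$, the degrees of $K$, and those of the generators in a free resolution of $K$, leave every finite subset of $\Gamma$. Hence, for $N\gg0$,
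\begin{equation}\label{eq:far}
H(G,K)=0,\qquad H(Q,K)=H(K,Q)=0.
\end{equation}
Here $G$ is any given finitely generated $\bZ^4$-graded module, and $Q$ is any flat family of finite-length graded modules with degrees in a given finite set. For $H(Q,K)$, use the Koszul resolution $S\otimes\bigwedge^\bullet W\otimes Q$.

\subsubsection{}

Write $Z=S/J$, so that $J$ is a monomial ideal with $J/I_C=K$. Put $I=[S\to F]$ and $I_P=[S\to P]$, and let $\theta\colon I\to I_P$ be the quotient map. There are exact triangles
\begin{equation}\label{eq:triangles}
I\xrightarrow{\theta}I_P\to K,\qquad I_C\to I\to Q[-1],\qquad J\to I_P\to Q[-1].
\end{equation}

\subsection{Splitting off a box}

\subsubsection{}\label{sec:family}

Let $\square$ be a removable box of $\pi^i$. Primes will refer to the legs obtained by removing it. The monomials $x^\square x_i^j$, $j\in\bZ$, span a submodule $L\subset M_i$, and $M=M'\oplus L$ as graded vector spaces. Let $g_u$ act by $1$ on $M'$ and by $u$ on $L$.

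Transport the module structure and the element $s$ by $g_\epsilon$. Since $L$ is a submodule, the resulting family $(M^\epsilon,s^\epsilon)$ extends over $\epsilon\in\bA^1$, with $M^0=M'\oplus L$ as modules and $s^0=(s',0)$. The subspace $K$ is a submodule for all $\epsilon$, and \eqref{eq:far} holds for all these module structures. Let $R^\epsilon=M^\epsilon/K$. Define $b$ and $\ell_k$ by
\[ \cO_C-\cO_{C'}=\frac{t^b}{1-t_i},\qquad \ell_k=t^b\,\frac{t_i^{-k}-1}{1-t_i}. \]

For any virtual $\sA$-character $e$, let $\cX_e$ be the scheme of pairs $(\epsilon,F)$, where $F\subset M^\epsilon$ is a graded submodule containing $s^\epsilon$, with character $\cO_C+e$. It is closed in the product of $\bA^1$ and finitely many Grassmannians, and its fibre over $1$ is $Y_e$. For $N\gg0$ every such $F$ contains $K$, and we again put $P=F/K$. The group $\bC^\times$ acts by $u\cdot(\epsilon,F)=(u\epsilon,g_uF)$. The fixed points have $\epsilon=0$ and $F=F'\oplus\bC[x_i]\,x^bx_i^{-k}$, so
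\begin{equation}\label{eq:Xfixed}
\cX_e^{\bC^\times}=\bigsqcup_{k\in\bZ}Y'_{e-\ell_k}.
\end{equation}
Only finitely many terms are non-empty.

\subsubsection{}\label{prop:smooth}

\begin{proposition}
For $N\gg0$, the map $\cX_e\to\fZ$, $(\epsilon,F)\mapsto(P,s^\epsilon)$, is smooth of relative dimension one. Its restriction to $Y_e$ is an open immersion.
\end{proposition}

\begin{proof}
A point of $\cX_e$ over $(P,s)$ consists of $\epsilon$ and an injective map of graded modules $\phi\colon P\to R^\epsilon$ with $\phi(s)=s^\epsilon$. Injectivity is an open condition. The cone of $s\colon S\to P$ is $I_P[1]$. So, given deformations of $(P,s)$ and $\epsilon$ over a small extension, the obstruction to extending $\phi$ lies in $H^0(I_P,R^\epsilon)$, and the extensions form a torsor under $H^{-1}(I_P,R^\epsilon)$. We compute these groups.

First, $H^0(K,R^\epsilon)=0$. Indeed, $R^\epsilon$ vanishes in the degrees of the generators $x_a^N\in M_a$ of $K$. For $\epsilon=0$ there is one more generator $x^\square x_i^N$, which is killed by $x_a$ for $a\ne i$. The corresponding piece of $R^0$ is spanned by monomials $x^\square x_i^Nw^{-j}$ with $j\ge1$, and multiplication by $x_a$ is injective on their span.

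Next, $H(I,K)=0$. This follows from \eqref{eq:far}, because every $F$ is an extension of a module with degrees in a fixed finite set by the module $K$ for a fixed cutoff $N_0$. Using the first triangle in \eqref{eq:triangles}, we conclude that
\[ H^j(I_P,R^\epsilon)\longrightarrow H^j(I,R^\epsilon)\cong H^j(I,M^\epsilon)=\bigoplus_aH^j(I[x_a^{-1}],M_a^\epsilon) \]
is bijective for $j=-1$ and injective for $j=0$.

Setting $x_a=1$ identifies graded $S[x_a^{-1}]$-modules with graded $S_3$-modules. Unless $(\epsilon,a)=(0,i)$, the $a$-th summand becomes $H^j(J_{\pi^a},\cO_{\pi^a})$. This vanishes for $j\le0$ by Lemma~\ref{lem:plane}. Hence $\cX_e\to\fZ\times\bA^1$ is \'etale where $\epsilon\ne0$, and $Y_e\to\fZ$ is \'etale. Two choices of $\phi$ over a point of $\fZ$ differ by an element of $H^{-1}(I_P,R^1)=0$. So $Y_e\to\fZ$ is an open immersion.

For $(\epsilon,a)=(0,i)$, put $\pi'=\pi^i\setminus\square$. The summand is
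\[ H^j\big(J_{\pi'}\oplus\bC_\square[-1],\ \cO_{\pi'}\oplus\bC_\square\big), \]
which is one-dimensional for $j=-1$ and $j=0$ by Lemma~\ref{lem:plane}. Now $x^bs^0=0$, whereas $x^bs^\epsilon=\epsilon x^b$. So $\phi$ does not extend over $\bC[\epsilon]/(\epsilon^2)$ if $(P,s)$ is kept constant. The obstruction space is therefore spanned by the class of $\partial_\epsilon$, and every obstruction can be cancelled by changing the deformation of $\epsilon$. Thus $\cX_e\to\fZ$ is smooth along $\epsilon=0$, with relative tangent space $H^{-1}(I_P,R^0)\cong\bC$.
\end{proof}

\section{Obstruction theory and halves}\label{sec:obs}

\subsection{Comparison with matrices}

\subsubsection{}\label{sec:OT}

We use the following facts from \cite[\S\S4, 5, 7]{OT}. Suppose a quasi-projective scheme has a symmetric obstruction theory with a self-dual model $E^1\to E^2\to(E^1)^\vee$. The preimage in $E^2$ of the intrinsic normal cone is the \emph{Oh--Thomas cone}. If it is isotropic and $E^2$ is oriented, then $\hO^\vir$ is defined by applying the square root Gysin map to the cone and multiplying by $\det(E^1)^{-1/2}$. This is independent of the model and compatible with products, and the Gysin map commutes with flat pullback. For the zero locus of an isotropic section on a smooth space, $E^1$ is the tangent bundle and the cone is the normal cone.

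If the orientation is given by a maximal isotropic subbundle $\Lambda'$, then $\hO^\vir$ is $\det(E^1-\Lambda')^{-1/2}$ times a class in unlocalized (equivariant) K-theory. If moreover $\Lambda'$ contains the cone, then $E^1\to\Lambda'$ is dual to a perfect obstruction theory \cite{BF}, and $\hO^\vir=\hO^\BF$.

Finally, if a torus preserves all the data, including the form, then $\hO^\vir$ is the pushforward of $\hO^\vir/\se(\cN^\vir)$ from the fixed locus. Here the orientations of the fixed and moving parts must multiply to the given one. For this statement in the generality of symmetric obstruction theories, see also \cite[Appendix A]{Park} and \cite[\S2.1]{BKLT}.

\subsubsection{}\label{sec:locality}

Let $I$ be the universal pair over $\prod_\alpha Y_{e_\alpha}$. Away from $X^\sT$ it is the constant family $I_C$. There the support of $R\cHom(I,I)_0$ is a disjoint union of one-dimensional orbits, each lying in a chart $\bC^\times\times\bC^3$. By Lemma~\ref{lem:monomial}(ii) with $d=3$, its cohomology on these charts has no $\sA$-fixed part. Therefore
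\[ \bT(I)^\fix=\bigoplus_\alpha R\Gamma_{\{0\}}\big(U_\alpha,R\cHom(I,I)_0\big)^\fix=\bigoplus_\alpha R\Gamma\big(U_\alpha,R\cHom(I,I)_0\big)^\fix, \]
where $U_\alpha\cong\bC^4$ are the charts. The first sum is orthogonal for the Serre pairing, and the second is compatible with Atiyah classes. So we may work on one chart, and we keep the notation $\bT(I)^\fix$ for its summand. The same lemma with $d=4$ gives
\begin{equation}\label{eq:rigid}
\bT(I_C)^\fix=0,\qquad \bT(J)^\fix=0.
\end{equation}

\subsubsection{}\label{lem:psi}

\begin{lemma}
On $Y_e$ there is a $\sT$-equivariant isomorphism $\bT(I)^\fix\cong\bT(I_P)^\fix$ which preserves Atiyah classes and Serre pairings.
\end{lemma}

\begin{proof}
By \eqref{eq:far}, $H(I_C,K)=0$, so $H(I_C,J)=H(I_C,I_C)=\bC[w]$. Thus restriction $H(J,J)\to H(I_C,J)$ is an isomorphism, and $H(K,J)=0$. With \eqref{eq:far} and \eqref{eq:triangles} this gives $H(I,K)=H(K,I_P)=0$ over $Y_e$. Composition with $\theta$ therefore defines an isomorphism
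\[ \psi\colon H(I,I)\xrightarrow{\ \sim\ }H(I,I_P)\xleftarrow{\ \sim\ }H(I_P,I_P). \]
It respects the unit maps from $\bC[w]\otimes\cO_{Y_e}$, so it induces an isomorphism of the traceless quotients. It preserves Atiyah classes, because these are natural with respect to $\theta$.

Write $H_c$ for the version of $H$ with supports at the origin. By graded local duality, $H_c(K,I_C)$ vanishes because $H(I_C,K)$ does. Also $H_c(K,Q)=H(K,Q)=0$. Hence $H_c(K,I)=0$, and $c\mapsto c\theta$ is an isomorphism $H_c(I_P,I)\to H_c(I,I)$.

By \S\ref{sec:locality}, $H_c(I,I)\to\bT(I)^\fix$ is a split surjection. The Serre pairing pulls back to $\int\tr(ab)$, since the product on the trace summand $R\Gamma_{\{0\}}(\cO_{\bC^4})$ is zero for degree reasons. The same holds for $I_P$. After forgetting supports we have $\psi(c\theta)=\theta c$. So the claim follows from
\[ \tr(c_1\theta\,c_2\theta)=\tr(\theta c_1\,\theta c_2).\qedhere \]
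\end{proof}

\subsubsection{}\label{lem:matrix}

For the next lemma, let $P$ be an ungraded vector space and let $\cI$ be the ideal of the affine scheme $\mu^{-1}(0)\subset\cR$.

\begin{lemma}
Over $\mu^{-1}(0)$, the complex $\bT(I_P)$ of the universal family has a $\GL(P)\times\sT$-equivariant self-dual model
\[ \End P\to\cR\xrightarrow{d\mu}\cE\to\kappa^{-1}\cR^\vee\to\kappa^{-1}(\End P)^\vee \]
in degrees $0,\dots,4$. The first map is the infinitesimal action, and the form on $\cE$ is a non-zero constant multiple of $\tr(a\wedge b)$. The map to the truncated cotangent complex $[\cI/\cI^2\to\cR^\vee]$ given by the Atiyah class is $(\mu^*,\id)$.
\end{lemma}

\begin{proof}
A central cocharacter of $\GL(P)\times\sT$ acts with weight one on $P$ and on $W^\vee$. It contracts $\mu^{-1}(0)$ to the origin. Since the group is reductive, $\bT(I_P)$ has a minimal equivariant free model. Its terms are the groups $\Ext^j(I_P,I_P)_0$ at the origin, and morphisms out of it are represented by equivariant chain maps.

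At the origin $I_P=S\oplus(P\otimes\bC_0)[-1]$, where $\bC_0$ is the residue field. So these groups are the five displayed terms, and the $j$-th has pure weight $j$. It follows that the differentials are linear and that a symmetric chain map representing the Serre pairing is constant. It is therefore the Serre pairing at the origin, which is termwise perfect and is a multiple of $\tr(a\wedge b)$ on $\cE$.

Likewise the degree zero component of the Atiyah map is constant. It is dual to the Kodaira--Spencer isomorphism $\cR\to\Ext^1(I_P,I_P)_0$ at the origin, which we use to identify these spaces. The linear part of the differential is the Yoneda commutator with the Kodaira--Spencer class. This gives the infinitesimal action and $d\mu$, up to signs which we absorb into the identifications. Finally, the component $\cE^\vee\to\cI/\cI^2$ is given by quadrics with derivative $d\mu$, so it is $\mu^*$.
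\end{proof}

Omitting $s$, the same proof gives a self-dual model $\End Q\otimes\bigwedge^\bullet W^\vee$ of $R\Hom(Q,Q)$ for any family of finite-length modules $Q$, with the same form on the middle term.

\subsubsection{}\label{prop:compare}

\begin{proposition}
On $Y_e$, the obstruction theory $\bT(I)^\fix$ has a $\sT$-equivariant self-dual model with $E^1=\cR^\fix/(\End P)^\fix$ and $E^2=\cE^\fix$. Its Oh--Thomas cone is the normal cone of $\{\mu=0\}$. In particular, its class for the orientation $\Lambda^\fix$ is $\hO_e^\mat$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:smooth}, the bundle $\widetilde Y\to Y_e$ of graded frames of $P$ is open in $\mu^{-1}(0)\cap\cR^\fix$, and $\GL(P)^\sA$ acts freely on it. Restrict the model of Lemma~\ref{lem:matrix} to $\widetilde Y$ and take fixed parts. The first map is then a subbundle inclusion and the last is surjective. Cancelling them gives the stated model, by Lemma~\ref{lem:psi}.

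The intrinsic normal cone of $\widetilde Y$ maps smoothly onto that of $Y_e$. So the pullback of the Oh--Thomas cone can be computed from the Atiyah map of $\widetilde Y$, which is $(\mu^*,\id)$. It is thus the normal cone of $\widetilde Y\subset\cR^\fix$, embedded in $\cE^\fix$ by $\mu$. The constant in the form is removed by rescaling $\cE^\fix$, which preserves the cone and $\Lambda^\fix$.
\end{proof}

The proof shows that the obstruction theory of $\PT^\sA$ pulls back to an obstruction theory of $\prod_\alpha Y_{e_\alpha}$. The natural map to $\PT^\sA$ is therefore \'etale, which confirms the scheme structure asserted in \S\ref{sec:local}.

\subsection{Orientations}

\subsubsection{}

A maximal isotropic subspace $\Lambda_1$ of an even-dimensional quadratic space determines an orientation $o(\Lambda_1)$, and
\[ o(\Lambda_2)=(-1)^{\dim\Lambda_1/(\Lambda_1\cap\Lambda_2)}o(\Lambda_1). \]
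An orientation of the zero space is a sign.

A \emph{symmetric complex} is a perfect complex, of any amplitude, with a perfect graded-symmetric pairing to $\cO[-4]$, or to $\kappa^{-1}[-4]$ if it is $\sT$-equivariant. Locally it has self-dual models $E^\bullet$, and in our applications $E^2$ has even rank. An orientation of the complex is an orientation of $E^2$. Different models are compared at each point through $H^2=(\im d^1)^\perp/\im d^1$, where $o(\Lambda_1)$ corresponds to $o(\Lambda_1/\im d^1)$ for $\Lambda_1\supset\im d^1$. This comparison is locally constant, since near any point a model splits into a minimal and an acyclic one. In amplitude $[1,3]$ this is the convention of \cite{OT}. Orientations form a double cover of the base, and they multiply under orthogonal sums.

\subsubsection{}\label{lem:halves}

Put $\sG^*=\kappa^{-1}\sG^\vee$. Write $\sG_1\sim\sG_2$ if $\sG_1-\sG_2=\sG-\sG^*$ with $\rank\sG$ even. A \emph{half} of a $\sT$-equivariant symmetric complex $\bT$ over a point is a character $\sG$ with $\sG+\sG^*=-\bT$. Since $\kappa$ is not a square, no monomial is fixed by $*$. So the halves form exactly two classes under $\sim$. Note also that
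\begin{equation}\label{eq:nu}
\nu(\sG-\sG^*)\equiv\rank\sG^\fix\pmod2.
\end{equation}

\begin{lemma}
There is a bijection between orientations of $\bT$ and classes of halves such that
\[ o(\Lambda_1)\longmapsto-\Lambda_1-\sum_{j\le1}(-1)^jE^j \]
for every equivariant self-dual model and every invariant maximal isotropic $\Lambda_1\subset E^2$. It respects orthogonal sums, and it is locally constant in families on whose base $\sT$ acts trivially. If $\bT$ and a half $\sG$ in the class have no $\sA$-fixed weights, then $\se(\bT[1])=\he(\sG)$.
\end{lemma}

\begin{proof}
An invariant $\Lambda_1$ exists, also in families: from each pair of weight spaces exchanged by $*$, take one. For two choices, $\Lambda_2/(\Lambda_1\cap\Lambda_2)$ is dual to $\sG=\Lambda_1/(\Lambda_1\cap\Lambda_2)$. So the halves differ by $\sG-\sG^*$, while the orientations differ by $(-1)^{\rank\sG}$. This gives a bijection for each model. If $\Lambda_1\supset\im d^1$, the half equals the one computed from the cohomology of $\bT$ and $\Lambda_1/\im d^1$. Hence the bijection is independent of the model. The remaining claims follow from the formula and the definition of $\se$.
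\end{proof}

\subsubsection{}\label{prop:standard}

Fix $C\subset X$ and an orientation of $\bT(I_C)$. By \eqref{eq:rigid} it is represented by a half $\sG_C$ without fixed weights, and $w_C=1/\he(\sG_C)$. Fix lengths $n_\alpha$. Let $\Pi$ be the projective scheme of \emph{all} tuples of submodules $Q_\alpha\subset\Mb_\alpha$ of these lengths, invariant or not. It parametrizes stable pairs on $X$, and it contains every $\prod_\alpha Y_{e_\alpha}$ with $|e_\alpha|=n_\alpha$.

\begin{proposition}
The scheme $\Pi$ is connected. Over it, $\bT(I)$ has an orientation, called \emph{standard}, which at every $\sT$-fixed point corresponds to the half $\sG_C+\sum_\alpha\sv_\alpha$.
\end{proposition}

\begin{proof}
Consider the projective schemes of complete flags of submodules $Q_1\subset\dots\subset Q_n\subset\Mb$. Forgetting $Q_n$ has fibres $\bP(\operatorname{socle}(\Mb/Q_{n-1}))$, which are non-empty if $\Mb\ne0$. So these schemes are connected, and $\Pi$ is the image of a product of them.

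Multiply the inclusions $Q_\alpha\to\Mb_\alpha$ by $\lambda\in\bA^1$, and pull back the extensions $0\to\cO_C\to M\to\Mb\to0$. This gives a $\sT$-equivariant family of complexes $I_\lambda$ over $\Pi\times\bA^1$, with $I_1=I$ and $I_0=I_C\oplus Q[-1]$. An orientation over $\Pi\times\{0\}$ extends uniquely to $\Pi\times\bA^1$. By Lemma~\ref{lem:halves}, its class at a $\sT$-fixed point of $\Pi$ does not depend on $\lambda$. So it suffices to orient
\[ \bT(I_0)=\bT(I_C)\oplus R\Hom(Q,Q)\oplus\big(\bH\oplus\kappa^{-1}\bH^\vee[-4]\big),\qquad \bH=R\Hom(Q,I_C)[1]. \]
The first summand is already oriented. Orient the second, in each chart, by the subbundle $\Lambda\subset\End Q\otimes\bigwedge^2W^\vee$. Its half is $hQ^\vee Q$. For the third, represent $\bH$ by a complex of equivariant vector bundles $\bH^j$ and take $(-1)^{\rank\bH^{\ge3}}o(\bH^2)$. The corresponding class contains the half $-\bH=\chi(Q,I_C)$, which in each chart is $\kappa^{-1}Q^\vee(1-\tau\cO_C)$.
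\end{proof}

\subsubsection{}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
The first claim is part of Proposition~\ref{prop:smooth}. Since $h+h^*=-\kappa^{-1}\tau$, we have the formal identity
\begin{equation}\label{eq:identity}
\st(Z+Q)=\st(Z)+\sv(Q,Z)+\sg-\sg^*,\qquad \sg=\sg(Q,Z)=Q+hZ^\vee Q.
\end{equation}
For $N\gg0$ we have $\sv(Q,Z)^\fix=\sv^\fix$, because the weights of $\tau K$ are far from those of $Q$. By \eqref{eq:rigid}, $\st(Z)^\fix$ is a half of zero. So it has the form $\sG-\sG^*$, with $\rank\sG\equiv\nu(\st(Z))$ by \eqref{eq:nu}.

At a $\sT$-fixed point of $Y_e$, the orientation $o(\Lambda^\fix)$ of Proposition~\ref{prop:compare} corresponds to $\st(P)^\fix$. By \eqref{eq:identity}, the orientation $\eta_e\,o(\Lambda^\fix)$ corresponds to $\sv^\fix$. Every connected component of the projective scheme $Y_e$ has a $\sT$-fixed point. So this characterizes an orientation of $\bT(I)^\fix$ without reference to $N$, and $\hO_e$ is its Oh--Thomas class.

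Give $\bT(I)$ the standard orientation. At $\sT$-fixed points, the complementary orientation of $\bT(I)^\mov$ then corresponds to $\sG_C+\sum_\alpha\sv_\alpha^\mov$. We claim that
\begin{equation}\label{eq:normal}
\se(\cN^\vir)=\he\Big(\sG_C+\sum_\alpha\sv_\alpha^\mov\Big).
\end{equation}
On a connected component, both sides agree up to sign with $\he$ of the part of $\cN^\vir$ which is positive for a generic cocharacter of $\sA$. They are equal at a $\sT$-fixed point by Lemma~\ref{lem:halves}. This proves \eqref{eq:normal}, and hence \eqref{eq:cycle} with sign $+$. Since $\Pi$ is connected, any orientation of $\PT$ restricts on $\Pi$ to the standard one or its opposite.
\end{proof}

\subsection{The canonical half}\label{sec:half}

\subsubsection{}\label{lem:liu}

We recall \cite[Definition 3.1.2]{Liu}, with the default choices made there. Let $\sF_i$ be the character of $\pi^i$. On a component $\Phi$ of the $\sT$-fixed locus put
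\[ \sF_\fin=F-\sum_i\frac{\sF_i}{1-t_i}=\sF_++\sF_-,\qquad \sD=\sF_\fin^\vee\sF_\fin, \]
where $\sF_-$ collects the weights with a negative exponent. Subscripts $\ge,>,<$ on $\sD$ compare weights with $1$ in the order $t_4\gg t_3\gg t_2\gg t_1>1$. Write $\tau_{jk\cdots}=(1-t_j)(1-t_k)\cdots$ and $\{i,j,k,l\}=\{1,2,3,4\}$. The canonical half of the vertex term is
\begin{align*}
\sV_{1/2}(I)={}&\sF_\fin-(\sD_\ge-\sD_>t_4^{-1})\tau_{123}^\vee-\sum_i\big(\sF_i^\vee\sF_+-\sF_-^\vee\sF_it_i^{-1}\big)\tau_{jkl}^\vee\\
&+\sum_{i<j}\sF_i^\vee\sF_jt_j^{-1}\tau_{kl}^\vee.
\end{align*}
The edge terms depend only on $C$. We normalize them by setting
\[ \bE_{1/2}=\sG_C+\sum_\alpha\big(\sV_{1/2}(I)-\sV_{1/2}(I_C)\big)_\alpha. \]

\begin{lemma}
No weight $\kappa^n$ with $n<0$ occurs in $\sV_{1/2}(I)$. Moreover $\sV_{1/2}(I)-\sV_{1/2}(I_C)\sim\sv$ in the equivariant K-theory of $\Phi$, for any $\rho$-linearization of the universal bundles.
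\end{lemma}

\begin{proof}
All four exponents of $\kappa^n$ are negative, whereas a weight of $\sF_\fin$ has at most one negative exponent. To produce $\kappa^n$, the terms involving $\sD$ would need a weight of $\sD$ with all exponents $\le0$, and a non-trivial one in the case of $\sD_\ge$. There is no such weight in $\sD_\ge$ or $\sD_>$. In $\sF_i^\vee\sF_+\tau_{jkl}^\vee$ and in the last sum, the exponent of $t_i$ is non-negative. If a weight of $\sF_-$ has negative $t_a$-exponent, its contributions to $\sF_-^\vee\sF_it_i^{-1}\tau_{jkl}^\vee$ have non-negative $t_a$-exponent. This proves the first claim.

For the second, we may apply $*$ to any term of rank zero. We have
\[ (\sD_>t_4^{-1}\tau_{123}^\vee)^*=-\sD_<\tau_{123}^\vee,\qquad (\sF_i^\vee\sF_+\tau_{jkl}^\vee)^*=\sF_+^*\sF_i\tau_{jkl}, \]
and $\sF_-^\vee\sF_it_i^{-1}\tau_{jkl}^\vee=-\sF_-^*\sF_i\tau_{jkl}$. Up to the last sum, which does not depend on $Q$, this gives
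\[ \sV_{1/2}(I)\sim\sF_\fin-\sD\tau_{123}^\vee-\sF_\fin^*\,\tau O,\qquad O=\sum_i\frac{\sF_i}{1-t_i}. \]
Now $-\tau_{123}^\vee=h-t_4^{-1}+(t_4^{-1})^*$. So the right side is $\sv(\sF_\fin,O)+\sG-\sG^*$ with $\sG=\sF_\fin-t_4^{-1}\sD$. The rank of $\sG$ has the form $r-r^2$ and is even. Finally write $\sF_\fin=A+Q$ with $A=\cO_C-O$. Then
\[ \sv(A+Q,O)-\sv(A,O)-\sv(Q,\cO_C)=hA^\vee Q-(hA^\vee Q)^*, \]
and $\rank h=0$.
\end{proof}

\subsubsection{}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
By Lemma~\ref{lem:liu}, $\bE_{1/2}\sim\sG_C+\sum_\alpha\sv_\alpha$, which represents the standard orientation. The class $\bE_{1/2}^\fix$ is a half of $\bT(I)^\fix$ with no negative powers of $\kappa$. Since $*$ exchanges $\kappa^j$ and $\kappa^{-1-j}$, there is only one such half. This proves (i).

For (ii), let $\Lambda'\subset E^2$ be the given subbundle. By \S\ref{sec:OT} it defines a perfect obstruction theory with $\cT^\BF=E^1-\Lambda'$, and $\hO^\BF_Y$ is the Oh--Thomas class for $o(\Lambda')$. On $\Phi$ we have $\cT^\BF-\bE_{1/2}^\fix=\sG-\sG^*$, where $\sG$ is the part of $\cT^\BF$ of negative $\kappa$-weight. Following the convention of \cite[\S1.1.4]{Liu}, the middle factor of \eqref{eq:liu} is read as $(-1)^{\rank\sG}=(-1)^{\nu(\cT^\BF|_\Phi)}$.\footnote{These signs refer to the half as printed in \cite[Definition 3.1.2]{Liu}. They need not agree with the signs reported in the worked examples there.}

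By (i), the orientation complementary to $o(\Lambda')$ satisfies
\[ \frac1{\se(\cN^\vir)}\bigg|_\Phi=\frac{(-1)^{\nu(\cT^\BF|_\Phi)}}{\he(\bE_{1/2}^\mov)}. \]
By \eqref{eq:normal}, the left side is the restriction of a global expression in the universal bundles, so it lifts $\rho$-equivariantly to $Y$. By Lemma~\ref{lem:liu} the equality persists for this lift. Multiply by $\hO^\BF_Y$ and apply virtual localization \cite{GP,Qu}. This shows that the bracket in \eqref{eq:liu} is regular at $\rho=1$, with value $\con(Y)$.

For (iii), start from the model of Proposition~\ref{prop:compare}. If $\Ext^2(I,I)_0^\fix$ vanishes everywhere, then $\im d^1$ is a maximal isotropic subbundle and equals the cone. If $\sT$ acts trivially on $Y$, decompose $E^j=\bigoplus_nE^j_n$ by the weights $\kappa^n$. The tangent spaces of $Y$ have weight zero, so $d^1$ embeds $\bigoplus_{n\ne0}E^1_n$ as an isotropic subbundle of $E^2$. After reducing by it we have $E^1=E^1_0$. The cotangent complex of $Y$ has weight zero, so the cone lies in $E^2_0$. Take $\Lambda'=\bigoplus_{n\ge0}E^2_n$. Then $\cT^\BF$ has no negative weights, so it equals $\bE_{1/2}^\fix$.
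\end{proof}

\subsection{A counterexample}

\subsubsection{}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
At a fixed point of $K_{\bP^3}$, let $x_4$ be the fibre coordinate. Let $C$ be the closure of the curve with ideal
\[ (x_2^2,x_3,x_4)\cap(x_1^2,x_3,x_4)\cap(x_1^2,x_2^2,x_4)=(x_1^2x_2^2,\ x_1^2x_3,\ x_2^2x_3,\ x_4). \]
Take $e=(1+t_1)(1+t_2)$ in this chart and $e=0$ in the others. No weight of $M$ involves $t_4$, so distinct $\sT$-weights remain distinct on $\sA$. The four weights of $e$ lie in all three legs. Hence $\Mb_v=\bC^3/(1,1,1)$ at these weights, the four arrows of the square are identities, and no other arrow leaves the square. Thus $Y=\bP^1$, with trivial $\sT$-action and $Q=\cO(-1)\otimes e$. The class \eqref{eq:quiver} is $4T_{\bP^1}-4T_{\bP^1}=0$. So the obstruction bundle is a line bundle, and $\hO^\BF_Y$ has rank zero.

On the other hand,
\[ 1-\tau\cO_C=t_4+(1-t_4)\big(t_1^2t_2^2+t_1^2t_3+t_2^2t_3-2t_1^2t_2^2t_3\big). \]
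Only the term $2t_1^2t_2^2t_3t_4$ is congruent to a weight of $e$ modulo $\kappa$. Also $(hQ^\vee Q)^\fix=4-4-1$. Therefore
\[ \sv^\fix=2\cO(1)-1=T_{\bP^1}. \]
By \eqref{eq:rigid}, $-\bT(I)^\fix=\sv^\fix+(\sv^\fix)^*$ has rank $2$. The fixed parts of $\Ext^1$ and $\Ext^3$ are one-dimensional, so that of $\Ext^2$ vanishes. Hence $\hO^\vir_Y=\pm\cO_{\bP^1}(-1)$, and $\con(Y)$ has non-zero rank. The middle factor of \eqref{eq:liu} is formally $1/\he(T_{\bP^1})$, which is not a sign. With any sign in its place, the right side has rank zero.
\end{proof}

\section{Explicit computation}\label{sec:comp}

\subsection{A recursion on the legs}

\subsubsection{}

In this section $\kappa=1$ unless stated otherwise, and the variables $u$ count as $\sA$-fixed. For a K-theory class $G$, let $p_j(G)=\sum(\log z)^j$, summed over its K-theoretic Chern roots $z$. This is additive in $G$.

\begin{definition}
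Fix $e$ and a field $\bK\supset\bQ$. An \emph{insertion} $f(Q;u)$ is a formal power series over $\bK$ in the $\log u_r$ and the $p_j(Q_v)$, where $j\ge1$ and $v$ runs over a finite subset of $\Gamma$.
\end{definition}

The $p_j(Q_v)$ lie in the $j$-th power of a nilpotent ideal, so $f(Q;1)$ acts on $K(Y_e)\otimes\bK$. One may also substitute for $Q$ any virtual class with $\sA$-character $e$. The descendents of \S\ref{thm:formula} and $1/\he(\sv(Q,\cO_C(u))^\mov)$ are insertions, over a field containing $t_i^{1/2}$ and $y^{1/2}$. A limit $u\to1$ of a Laurent series in $u-1$ is said to exist if there is no pole. For the functions in \eqref{eq:formula} this is the usual limit.

\subsubsection{}\label{prop:recursion}

Use the notation of \S\ref{sec:family}. On $Y'_{e-\ell_k}$ define
\begin{equation}\label{eq:nk}
\sn_k=\sv\Big(Q'+u\ell_k,\ \cO_{C'}+\frac{ut^b}{1-t_i}\Big)^\fix-\sv(Q',\cO_{C'})^\fix.
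\end{equation}
The powers of $t_i$ occurring in $h$ and in $\tau/(1-t_i)$ are $t_i^{-1}-1$ and $1-t_i^{-1}$ respectively. So for $k\ne0$
\[ (h\ell_k^\vee\ell_k)^\fix=-1=\Big(\ell_k^\vee\,\frac{t^b\tau}{1-t_i}\Big)^\fix. \]
These two terms cancel in \eqref{eq:nk}, so every term of $\sn_k$ has degree $\pm1$ in $u$. Let $\sgn(k)$ be $1$ for $k\ge0$ and $-1$ for $k<0$.

\begin{proposition}
For every virtual character $e$ and every insertion $f(Q;u)$,
\[ \chi\big(Y_e,\hO_e\otimes f(Q;1)\big)=\lim_{u\to1}\sum_{k\in\bZ}\sgn(k)\,\chi\Big(Y'_{e-\ell_k},\ \hO'_{e-\ell_k}\otimes\frac{f(Q'+u\ell_k;u)}{\he(\sn_k)}\Big). \]
\end{proposition}

\begin{proof}
Take $N$ large enough for $\cX_e$ and for all components of \eqref{eq:Xfixed}. Let $\sz=Z-Z'$, which is a segment of $L$ starting at $t^b$. Put $Z_u=Z'+u\sz$ and $Q_u=Q'+u\ell_k$. A superscript $\sharp$ denotes the $\sA$-fixed part of non-zero degree in $u$.

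\emph{Step 1: an obstruction theory on $\cX_e$.} Let $v$ be the degree of the last monomial of $\sz$. Then $P_v=R^\epsilon_v$ on all of $\cX_e$. This trivializes $\det P_v$ with $\bC^\times$-weight one. So we get an equivariant lift of $\cX_e\to\fZ$ to the $\bC^\times$-torsor $\fZ^+$ of trivializations of $\det P_v$. By Proposition~\ref{prop:smooth}, both $\cX_e$ and $\fZ^+$ are smooth of relative dimension one over $\fZ$. Equivariance makes the lift surjective on relative tangent spaces, so it is \'etale.

The stack $\fZ^+$ is the zero locus of $\mu$ on the corresponding torsor over $[\cR^\fix/\GL(P)^\sA]$. Thus $\cX_e$ has a $\bC^\times$-equivariant symmetric obstruction theory with isotropic cone, oriented by $\Lambda^\fix$. Over $\epsilon\ne0$ we have $\cX_e=Y_e\times\bC^\times$, and its class $\hO^\vir$ is the pullback of $\hO_e^\mat$.

On a fixed component, $P$ is the sum of $P'$ and a segment of $L$, and its class is $Z_u+Q_u$. The endomorphisms of the segment contribute nothing to $\cE^\fix$. To $\cR^\fix$ they contribute only the entries of $B_i$, which are non-zero. The graded automorphisms of the segment act simply transitively on the choices of these entries together with the trivialization. Hence the $\bC^\times$-fixed part of the obstruction theory is the matrix model of $Y'_{e-\ell_k}$, with its orientation. The moving part has square root Euler class $\he(\st(Z_u+Q_u)^\sharp)$.

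\emph{Step 2: localization.} Extend scalars from $\bZ[u^{\pm1}]$ to $\bK[[u-1]]$. The bundles $P_v$ come from a product of Grassmannians, whose equivariant K-ring is finite over $\bZ[u^{\pm1}]$. So square roots of their determinants, and the insertion $f(P-Z_u;u)$, are defined after this extension. By \S\ref{sec:OT}, so is $\hO^\vir\otimes f(P-Z_u;u)$.

Its pushforward along the projective map $\cX_e\to\bA^1$ is $\gamma(u)[\cO_{\bA^1}]$ for some $\gamma\in\bK[[u-1]]$. Restricting to $\bA^1\setminus0$ gives $\gamma(1)=\chi(Y_e,\hO_e^\mat\otimes f(Q;1))$. The origin has class $(1-u^{-1})[\cO_{\bA^1}]$. Oh--Thomas localization therefore gives
\begin{equation}\label{eq:matrec}
\chi\big(Y_e,\hO_e^\mat\otimes f(Q;1)\big)=\lim_{u\to1}\he(u)\sum_k\chi\Big(Y'_{e-\ell_k},\frac{\hO^{\prime\,\mat}_{e-\ell_k}\otimes f(Q_u;u)}{\he(\st(Z_u+Q_u)^\sharp)}\Big).
\end{equation}

\emph{Step 3: signs.} By \eqref{eq:identity}, for $N\gg0$,
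\begin{equation}\label{eq:s1}
\he\big(\st(Z_u+Q_u)^\sharp\big)=(-1)^{\rank\sg(Q_u,Z_u)^\sharp}\ \he\big(\st(Z_u)^\sharp\big)\ \he(\sn_k).
\end{equation}
Separating the terms of degree zero in $u$ gives
\begin{equation}\label{eq:s2}
\rank\sg(Q,Z)^\fix=\rank\sg(Q_u,Z_u)^\sharp+\rank\sg(Q',Z')^\fix+(h\sz^\vee\ell_k)^\fix.
\end{equation}
The last term is the constant term of $\sz^\vee t^b(t_i^{-k-1}-t_i^{-1})$. It is $1$ for $k<0$ and $0$ otherwise.

It remains to evaluate $\st(Z_u)^\sharp$, and for this we restore $\kappa$. We have $1-\tau Z'=\sum_j(-1)^j\Tor_j(J',\bC)$. Each monomial $x^c$ of $\sz$ lies in $J'$, while $x^c/x_a\notin J'$ for $a\ne i$. So $\Delta_c$ is $\{\emptyset\}$ for $c=b$ and is a single vertex otherwise. Lemma~\ref{lem:monomial}(i) gives $(\sz^\vee(1-\tau Z'))^\fix=1$. Also $(h\sz^\vee\sz)^\fix=-1$. With $\sG=\sg(u\sz,Z')^\fix$, the identity \eqref{eq:identity} now reads
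\[ \st(Z_u)^\fix=\st(Z')^\fix+u^{-1}\kappa^{-1}-1+\sG-\sG^*. \]
Using \eqref{eq:nu} for the second equality, we obtain
\begin{equation}\label{eq:s3}
\frac{\he(u)}{\he(\st(Z_u)^\sharp)}=(-1)^{1+\rank\sG}=(-1)^{\nu(\st(Z))+\nu(\st(Z'))}.
\end{equation}
By \eqref{eq:s1}--\eqref{eq:s3} and \eqref{eq:eta},
\[ \frac{\he(u)}{\he(\st(Z_u+Q_u)^\sharp)}=\frac{\eta_e\,\eta'_{e-\ell_k}\,\sgn(k)}{\he(\sn_k)}. \]
Substituting this in \eqref{eq:matrec} proves the proposition.
\end{proof}

\subsection{The closed formula}

\subsubsection{}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Far along the positive half of a leg, only negative labels on that leg contribute to $Q_k(1)$, and they contribute negatively. So the $k_r$ are bounded below if $Q_k(1)$ has non-negative coefficients, or if it equals a given virtual character $e$. Since $\sum_rk_r$ is fixed, there are finitely many $k$ in either case.

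We prove by induction on $m$ that, for all $\bK$, all virtual characters $e$ and all insertions,
\begin{equation}\label{eq:percomponent}
\chi\big(Y_e,\hO_e\otimes f(Q;1)\big)=\lim_{u_m\to1}\cdots\lim_{u_1\to1}\sum_{Q_k(1)=e}\frac{\prod_r\sgn(k_r)\cdot f(Q_k(u);u)}{\he\big(\sv(Q_k(u),\cO_C(u))^\fix\big)}.
\end{equation}
For $m=0$, the scheme $Y_0$ is a point with $\hO_0=1$, and $Y_e$ is empty for $e\ne0$. So \eqref{eq:percomponent} holds.

For $m>0$, remove the last box. Define $\sn_k(Q';u)$ by \eqref{eq:nk}, with $u_m$ in place of $u$ and $\cO_{C'}(u)$ in place of $\cO_{C'}$. All its terms have degree $\pm1$ in $u_m$. Hence
\[ \frac{f(Q'+u_m\ell_{k_m};u)}{\he(\sn_{k_m}(Q';u))} \]
is an insertion for $C'$ in the variables $u_1,\dots,u_{m-1}$, over the field $\bK((u_m-1))$. For $k=(k',k_m)$ we have
\[ \sv(Q_k(u),\cO_C(u))^\fix=\sv(Q_{k'}(u),\cO_{C'}(u))^\fix+\sn_{k_m}(Q_{k'}(u);u). \]
By induction, the first $m-1$ limits exist for the part of the sum with given $k_m$. They give the $k_m$-th term in Proposition~\ref{prop:recursion} for the insertion $f(Q;1,\dots,1,u_m)$. That proposition supplies the last limit and proves \eqref{eq:percomponent}.

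Finally, apply \eqref{eq:percomponent} to the insertion $f(Q)/\he(\sv(Q,\cO_C(u))^\mov)$, and sum over all $e$ of length $n$ with non-negative coefficients.
\end{proof}

\subsubsection{}

\begin{example}
Let each leg be a single box, so that $b_1=0$ and $b_r=\delta_r$ for $r=2,3,4$. Take $e=1$, so that $Y_e=\bP^2$. The terms with $k_1<0$ vanish as $u_1\to1$. The others have $k_r=1$ for one $r\ge2$ and all other labels zero. For these, $Q_k(u)=u_r$ and
\[ \sv(Q_k(u),\cO_C(u))^\fix=\frac1{u_r}-\frac{u_1}{u_r}+\sum_{a\ne1,r}\frac{u_a}{u_r}. \]
After $u_1\to1$, formula \eqref{eq:percomponent} is the usual localization formula on $\bP^2$.
\end{example}

\subsubsection{}\label{ex:cube}

\begin{example}
Let the only leg be the cube $\pi^4=\{0,1\}^3$. Its first and last boxes have weights $1$ and $t_1t_2t_3=t_4^{-1}$. So the labelings
\[ k=(0,1,1,1,1,1,1,0),\qquad k=(1,1,1,1,1,1,1,-1) \]
have the same $\sA$-character $e$, and they are the only ones with this character. The scheme $Y_e$ is empty, because a submodule containing $x_1x_2x_4^{-1}$ must contain $x_1x_2x_3x_4^{-1}$. In Proposition~\ref{prop:recursion}, both $Y'_e$ and $Y'_{e-\ell_{-1}}$ are points with class $1$, and $\sn_0=\sn_{-1}=0$. So the first labeling has a non-zero limit on its own, and the second is needed to cancel it.
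\end{example}

\phantomsection
\end{document}
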